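\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\renewcommand{\P}{\mathrm P}
\newcommand{\EE}{\mathsf E}
\newcommand{\ba}{\mathbf a}
\newcommand{\be}{\mathbf e}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\rk}{\operatorname{rk}}
\renewcommand{\emptyset}{\varnothing}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The Hall--Rado formula by extension of polymatroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Hall--Rado formula of Eur and Larson for intersection numbers in the augmented Chow ring of a polymatroid. After one element is adjoined to the polymatroid for each factor, a product of simplicial generators becomes a squarefree monomial in ray classes. The Hall--Rado condition is then the definition of when those rays span a cone. The same argument gives the dragon Hall--Rado formula. As an application, we identify the valuative group of polymatroids with the homology of the polystellahedral variety without using $K$-theory.
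\end{abstract}

\maketitle

\section{Introduction}

\noindent
Fix a finite set $E$ and a vector $\ba=(a_i)_{i\in E}$ of nonnegative integers with sum $n$.

\begin{definition}
A \emph{polymatroid} $\P$ on $E$ is given by a nondecreasing submodular function $\rk_\P\colon 2^E\to\ZZ$ with $\rk_\P(\emptyset)=0$. Its \emph{rank} is $\rk_\P(E)$, and it has \emph{cage} $\ba$ if $\rk_\P(i)\le a_i$ for all $i$. A \emph{flat} is a subset all of whose strict supersets have larger rank.
\end{definition}

Eur and Larson \cite{EL} attach to $\ba$ a smooth projective toric variety $X_\ba$, the \emph{polystellahedral variety}, with a divisor class $h_S$ for each nonempty $S\subseteq E$. To a polymatroid $\P$ of rank $r$ and cage $\ba$ they attach a fan $\Sigma_\P$, a class $[\Sigma_\P]\in A_r(X_\ba)$, and the \emph{augmented Chow ring} $A^\bullet(X_\ba)/\operatorname{ann}([\Sigma_\P])$, whose degree map is $\deg_\P(\xi)=\deg_{X_\ba}(\xi\cdot[\Sigma_\P])$. We recall the definitions in Section~\ref{ssec:faces}. Their main result is the following.

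\begin{theorem}[{\cite[Theorem 1.3]{EL}}]\label{thm:HR}
For every polymatroid $\P$ of rank $r$ and cage $\ba$, and all nonempty $S_1,\dots,S_r\subseteq E$,
\[
\deg_\P(h_{S_1}\cdots h_{S_r})=
\begin{cases}
1&\text{if }\rk_\P\big(\bigcup_{j\in J}S_j\big)\ge |J|\text{ for all }J\subseteq\{1,\dots,r\},\\
0&\text{otherwise.}
\end{cases}
\]
\end{theorem}

These inequalities are the \emph{Hall--Rado condition}. Our proof adjoins to $\P$ new elements $s_1,\dots,s_r$, with $s_j$ spanning the same flat as $S_j$. This does not change the lattice of flats, and it turns $h_{S_j}$ into the class of a single ray. A product of $r$ distinct ray classes has degree $1$ or $0$ according to whether the rays span a cone. For the new rays, the inequalities that define a cone are exactly the Hall--Rado condition. The proof uses no induction and no matching theorem, and it treats the values $0$ and $1$ together. Its only input is that the degree map is well defined, which the statement presupposes. We include a direct proof of that as well.

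\medskip
The closest earlier arguments are the following.
\begin{itemize}
\item The proof in \cite{EL} lifts $\P$ to a matroid. It then uses the polytope algebra, an exceptional isomorphism between the $K$-ring and the Chow ring built on \cite{EHL}, and Rado's theorem for polymatroids.
\item For matroids, Larson \cite{Lar} gives an elementary proof from the simplicial presentation of the ring. A straightening procedure shows that the top degree is cyclic, and a case analysis shows that the formula respects the relations.
\item The non-augmented, or dragon, formula for matroids is due to Backman, Eur, and Simpson \cite{BES}, who argue by induction using principal truncations. Dastidar and Ross \cite{DR} reprove it with their calculus of psi classes, treating the two values separately.
\item The enlargement of the ground set comes from \cite[Remark 5.4]{EL}. There it is applied to a subspace arrangement, to reduce the realizable case of Theorem~\ref{thm:HR} to the case of singletons. (The singleton case is revisited tropically in \cite{CR}.) In the non-augmented setting, the fact that the Chow ring depends only on the ranked lattice of flats is implicit in \cite{PP} together with the Gr\"obner basis comparison of \cite{CHLSW}.
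\end{itemize}
What we add is that the enlargement needs neither a realization nor an isomorphism of rings. There is an evident homomorphism in one direction, and after applying it nothing remains to be computed.

\medskip
The other principal theorem of \cite{EL} can be deduced from Theorem~\ref{thm:HR}. The \emph{base polytope} of a polymatroid $\P$ of rank $r$ is
\[
B(\P)=\{z\in\RR^E_{\ge0}: z(E)=r\text{ and }z(S)\le\rk_\P(S)\text{ for all }S\subseteq E\},
\]
where $z(S)=\sum_{i\in S}z_i$. Let $\operatorname{Val}_r(\ba)$ be the group generated by the indicator functions $\mathbf 1_{B(\P)}$, for $\P$ of rank $r$ and cage $\ba$.

\begin{theorem}[{\cite[Theorem 1.6]{EL}}]\label{thm:val}
For $0\le r\le n$, the assignment $\mathbf 1_{B(\P)}\mapsto[\Sigma_\P]$ extends to an isomorphism $\operatorname{Val}_r(\ba)\to A_r(X_\ba)$.
\end{theorem}

Section~\ref{sec:fan} gives the definitions and checks that the degree map exists. Section~\ref{sec:proofs} proves the two theorems. A reader who accepts the definition of $\deg_\P$ can go straight from Section~\ref{ssec:faces} to Section~\ref{ssec:HR}.

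\subsection*{Notations}
We write $[k]=\{1,\dots,k\}$. For a sequence of sets $S_1,\dots,S_k$ and $J\subseteq[k]$, we put $S_J=\bigcup_{j\in J}S_j$. The sum of the standard basis vectors indexed by a set $T$ is $\be_T$. Chains may be empty.

\section{Augmented Bergman fans and their degree maps}\label{sec:fan}

\subsection{Faces and Chow rings}\label{ssec:faces}
We use the toric definitions of \cite[Definitions 2.1, 2.9, 3.7, and 3.12]{EL}. Choose a map $\pi\colon\EE\to E$ whose fiber over $i$ has $a_i$ elements. Let $\P$ be a polymatroid of rank $r$ and cage $\ba$.

\begin{definition}\label{def:face}
Let $I\subseteq\EE$, and let $\cF$ be a set of proper flats of $\P$. The pair $(I,\cF)$ is a \emph{face} of $\P$ if $\cF$ is a chain and
\begin{enumerate}
\item[(F1)] $\rk_\P(\pi(T))\ge|T|$ for all $T\subseteq I$;
\item[(F2)] $\rk_\P(F\cup\pi(T))>\rk_\P(F)+|T|$ for all $F\in\cF$ and all nonempty $T\subseteq I\setminus\pi^{-1}(F)$.
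\end{enumerate}
Its \emph{size} is $|I|+|\cF|$. Its \emph{cone} in $\RR^\EE$ is generated by the vectors $\be_p$ for $p\in I$ and $v_F=-\be_{\EE\setminus\pi^{-1}(F)}$ for $F\in\cF$. These cones form the \emph{augmented Bergman fan} $\Sigma_\P$.
\end{definition}

The fan of the \emph{boolean} polymatroid $S\mapsto\ba(S)$ is the \emph{polystellahedral fan} $\Sigma_\ba$. It is projective and unimodular, being the normal fan of a nestohedron \cite[Section 7]{Pos}, and $X_\ba$ is its toric variety. Its cones come from the sets $I$ and the chains $\cF$ of proper subsets such that $\pi^{-1}(i)\subseteq I$ implies $i\in F$ for all $F\in\cF$. Every face of $\P$ has this property, since $\rk_\P(F\cup i)-\rk_\P(F)\le a_i$. So $\Sigma_\P$ is a subfan of $\Sigma_\ba$.

The Chow ring $A^\bullet(\Sigma)$ of a unimodular fan $\Sigma$ has one generator for each ray. Its relations are the squarefree monomials whose rays do not span a cone, together with one linear relation for each coordinate. We use the following standard fact.

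\begin{proposition}[{\cite[Propositions 5.5 and 5.6]{AHK}}]\label{prop:toric}
For a unimodular fan $\Sigma$, the squarefree monomials of the $k$-dimensional cones span $A^k(\Sigma)$. A function $w$ from these cones to $\ZZ$ extends to a linear map $A^k(\Sigma)\to\ZZ$ if and only if, for every cone $\tau$ of dimension $k-1$, the vector $\sum_{\sigma\supset\tau}w(\sigma)u_{\sigma\setminus\tau}$ lies in the linear span of $\tau$. Here $u_{\sigma\setminus\tau}$ is the primitive generator of the ray of $\sigma$ outside $\tau$.
\end{proposition}

Put $y_Ix_\cF=\prod_{p\in I}y_p\prod_{F\in\cF}x_F$. For the augmented Bergman fan, the Chow ring is
\begin{equation}\label{eq:ring}
A^\bullet(\Sigma_\P)=
\frac{\ZZ[x_F,\,y_p: F\text{ a proper flat},\ p\in\EE]}
{\big\langle y_Ix_\cF:(I,\cF)\text{ not a face}\big\rangle+\big\langle y_p-\sum_{F\not\ni\pi(p)}x_F:p\in\EE\big\rangle}.
\end{equation}
(If $\rk_\P(\pi(p))=0$, then $\be_p$ is not a ray, and the relations set $y_p=0$.) The \emph{simplicial generators} are
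\[
h_S=\sum_{F\not\supseteq S}x_F .
\]
The boolean case gives the ring $A^\bullet(X_\ba)$ and its classes $h_S$. The restriction $A^\bullet(X_\ba)\to A^\bullet(\Sigma_\P)$ kills the generators of the rays outside $\Sigma_\P$, so it sends $h_S$ to $h_S$.

By definition, $[\Sigma_\P]$ is the class for which $\deg_\P\colon A^r(X_\ba)\to\ZZ$ is $1$ on the $r$-dimensional cones of $\Sigma_\P$ and $0$ on the other $r$-dimensional cones of $\Sigma_\ba$. By Proposition~\ref{prop:toric}, this is restriction followed by the unique linear map
\begin{equation}\label{eq:deg}
\deg_\P\colon A^r(\Sigma_\P)\to\ZZ\quad\text{with}\quad\deg_\P(y_Ix_\cF)=1\text{ for every face $(I,\cF)$ of size $r$.}
\end{equation}
We may therefore compute degrees in $A^\bullet(\Sigma_\P)$.

\subsection{The balancing condition}\label{ssec:balance}
By Proposition~\ref{prop:toric}, the existence of \eqref{eq:deg}, and equally that of $[\Sigma_\P]$, amounts to the next statement. It is obtained in \cite{EL} by comparison with the Bergman fan of a matroid. We instead adapt the usual argument for matroids, in which the flats covering a flat partition its complement.

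\begin{proposition}\label{prop:balance}
Let $(I,\cF)$ be a face of size $r-1$. The sum of the vectors $\be_p$ and $v_G$, over all elements $p\notin I$ and flats $G\notin\cF$ that extend it to a face, lies in the linear span of its cone.
\end{proposition}

\begin{proof}
Adjoin to the lattice $2^E$ a new least element $\bot<\emptyset$, regarded as containing no element of $E$. On this lattice define a submodular function by
\[
f(T)=\rk_\P(T)-|I\cap\pi^{-1}(T)|,\qquad f(\bot)=-1.
\]
Call $D$ \emph{closed} if $f(T)>f(D)$ for all $T>D$. By monotonicity of $\rk_\P$, it suffices to test (F1) and (F2) on sets of the form $I\cap\pi^{-1}(U)$. Thus (F1) says that $\bot$ is closed, and a subset of $E$ is closed exactly when it is a flat satisfying (F2). For closed $D$, submodularity gives
\begin{equation}\label{eq:meet}
f(T\wedge D)\le f(T),\quad\text{with strict inequality unless }T\le D.
\end{equation}

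The chain $\{\bot\}\cup\cF\cup\{E\}$ has $|\cF|+1$ steps, along which $f$ strictly increases from $-1$ to $r-|I|=|\cF|+1$. So $f$ increases by $2$ at one step $A<B$, and by $1$ at the others. Call $T$ \emph{tight} for a step $C<D$ if $C<T\le D$ and $f(T)=f(C)+1$. Let $G_1,\dots,G_k$ be the maximal tight sets for $A<B$. If $i\ne j$, then $G_i\wedge G_j=A$, since otherwise submodularity would make $G_i\vee G_j$ tight. If $A=\bot$, then $k=1$, because $\emptyset$ is tight and no two subsets have meet $\bot$.

\smallskip
\emph{The flats that can be added are $G_1,\dots,G_k$.}
A closed set that refines the chain must be tight for $A<B$, and being closed, it is a maximal tight set. Conversely, let $T>G_j$. If $T\le B$, then $f(T)>f(G_j)$ by maximality. Otherwise $f(T)>f(T\wedge B)\ge f(A)+1=f(G_j)$ by \eqref{eq:meet}. So $G_j$ is closed.

\smallskip
\emph{An element $p\notin I$ can be added if and only if $\pi(p)$ lies in $N=B\setminus(A\cup G_1\cup\dots\cup G_k)$.}
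Let $i=\pi(p)$, and let $C<D$ be the step with $i\in D\setminus C$. Adding $p$ lowers $f$ by $1$ on the sets containing $i$. If a tight set for $C<D$ contains $i$, then $C$ ceases to be closed. Conversely, suppose that some member $F$ of the chain ceases to be closed. Then $i\notin F$, so $F\le C$, and some $T>F$ containing $i$ has $f(T)=f(F)+1$. As $f(T\wedge C)\ge f(F)$, we get
\[
f\big((T\vee C)\wedge D\big)\le f(T\vee C)\le f(T)+f(C)-f(T\wedge C)\le f(C)+1,
\]
so $(T\vee C)\wedge D$ is a tight set containing $i$. Hence $p$ can be added exactly when $i$ lies in no tight set for its step. The claim follows, because $D$ itself is tight for every step other than $A<B$.

\smallskip
The span of the cone contains $\be_p$ for $p\in I$, contains $v_B$ (where $v_E=0$), and contains $v_A$ if $A\neq\bot$. Modulo this span, our sum is $\be_{\pi^{-1}(N)}+\sum_jv_{G_j}$. If $A=\bot$, this equals $v_B$. Otherwise $N$ and the sets $G_j\setminus A$ partition $B\setminus A$, so it equals $v_B+(k-1)v_A$.
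\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\subsection{Intersection numbers}\label{ssec:HR}

\begin{proof}[Proof of Theorem~\ref{thm:HR}]
Let $E'=E\sqcup\{s_1,\dots,s_r\}$. For $X\subseteq E'$, let $c(X)\subseteq E$ be obtained by replacing each $s_j\in X$ with the elements of $S_j$, and set
\[
\rk_{\P'}(X)=\rk_\P(c(X)).
\]
Since $c(X\cup Y)=c(X)\cup c(Y)$ and $c(X\cap Y)\subseteq c(X)\cap c(Y)$, this defines a polymatroid $\P'$ of rank $r$. Give each $s_j$ the cage entry $r$, extend $\pi$ accordingly, and choose an element $p_j$ in the fiber over $s_j$.

Adding $t\in E'$ to $X$ preserves the rank exactly when $c(\{t\})$ is contained in the flat of $\P$ spanned by $c(X)$. So the flats of $\P'$ are the sets
\[
F'=F\cup\{s_j:S_j\subseteq F\},\qquad F\text{ a flat of }\P,
\]
and $F\mapsto F'$ is an isomorphism of posets. For $U\subseteq E$ we have $\rk_{\P'}(U)=\rk_\P(U)$ and $\rk_{\P'}(F'\cup U)=\rk_\P(F\cup U)$. Hence, for $I\subseteq\EE$, the pair $(I,\cF)$ is a face of $\P$ if and only if $(I,\{F':F\in\cF\})$ is a face of $\P'$.

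The substitution $x_F\mapsto x_{F'}$, $y_p\mapsto y_p$ therefore takes each relation in \eqref{eq:ring} for $\P$ to a relation for $\P'$. It defines a ring homomorphism
\[
\varphi\colon A^\bullet(\Sigma_\P)\to A^\bullet(\Sigma_{\P'}).
\]
As it takes faces to faces, $\deg_{\P'}\circ\,\varphi=\deg_\P$ by the uniqueness in \eqref{eq:deg}. Moreover,
\[
\varphi(h_{S_j})=\sum_{F\not\supseteq S_j}x_{F'}=\sum_{F'\not\ni s_j}x_{F'}=y_{p_j},
\]
and so
\[
\deg_\P(h_{S_1}\cdots h_{S_r})=\deg_{\P'}(y_{p_1}\cdots y_{p_r}).
\]
The $p_j$ are distinct. By \eqref{eq:ring} and \eqref{eq:deg}, the right side is $1$ if $(\{p_1,\dots,p_r\},\emptyset)$ is a face of $\P'$, and is $0$ otherwise. By (F1), it is a face if and only if $\rk_\P(S_J)\ge|J|$ for all $J\subseteq[r]$.
\end{proof}

\begin{remark}
The element $s_j$ has rank $\rk_\P(S_j)$, so $\P'$ is usually not a matroid even when $\P$ is one. This is why the argument cannot be run within the class of matroids.
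\end{remark}

\begin{remark}
Condition (F2) gives the dragon Hall--Rado formula \cite[Theorem 6.4]{EL} in the same way. Suppose that $r\ge1$ and that $\emptyset$ is a flat, and take $S_r=E$ in the construction above. Then
\[
\deg_\P(x_\emptyset h_{S_1}\cdots h_{S_{r-1}})=\deg_{\P'}(x_\emptyset\, y_{p_1}\cdots y_{p_{r-1}}).
\]
This is $1$ if $(\{p_1,\dots,p_{r-1}\},\{\emptyset\})$ is a face, and $0$ otherwise. Being a face means that $\rk_\P(S_J)\ge|J|+1$ for all nonempty $J\subseteq[r-1]$.
\end{remark}

\subsection{The valuative group}
We now deduce Theorem~\ref{thm:val}, using three known ideas. These are the straightening relation used in \cite{Lar}, an expansion of $\mathbf 1_{B(\P)}$ over chains in the manner of Derksen and Fink \cite{DF}, and the identification of monomials in the $h_S$ with Bergman classes \cite{BES,EL,BD}. We also use three classical facts.
\begin{itemize}
\item The intersection pairing between $A^r(X_\ba)$ and $A^{n-r}(X_\ba)=A_r(X_\ba)$ is perfect, as on any smooth projective toric variety \cite[Section 5.2]{Ful}.
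\item For any chain of subsets of $E$, some $z\in B(\P)$ has $z(S)=\rk_\P(S)$ for all $S$ in the chain \cite{Edm}.
\item The Euler characteristic is a linear functional on the span of the indicator functions of polytopes, with value $1$ on each nonempty polytope \cite[Section I.7]{Bar}.
\end{itemize}
Below, $\delta(\cdot)$ is $1$ if the enclosed statement holds and $0$ otherwise.

\begin{proof}[Proof of Theorem~\ref{thm:val}]
In $A^\bullet(X_\ba)$ we have $h_E-h_S=\sum_{F\supseteq S}x_F$, where $h_\emptyset=0$. By M\"obius inversion, the $h_S$ generate this ring. We also have
\[
(h_{S\cup T}-h_S)(h_{S\cup T}-h_T)=0,
\]
because a set containing $S$ but not $T$ is incomparable with a set containing $T$ but not $S$. For incomparable $S$ and $T$, this rewrites $h_Sh_T$ using pairs of sets of larger total cardinality. Repeating, we see that $A^r(X_\ba)$ is spanned by the monomials $h_{S_1}\cdots h_{S_r}$ with $\emptyset\ne S_1\subseteq\dots\subseteq S_r$. By Theorem~\ref{thm:HR}, such a monomial pairs with $[\Sigma_\P]$ to give
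\[
\nu_{S_\bullet}(\P)=\delta\big(\rk_\P(S_j)\ge j\text{ for all }j\big).
\]
Thus $\sum_kc_k[\Sigma_{\P_k}]=0$ if and only if $\sum_kc_k\nu_{S_\bullet}(\P_k)=0$ for all such $S_\bullet$.

\smallskip
\emph{The map is well defined.}
By the second fact above, $\nu_{S_\bullet}(\P)=1$ exactly when $B(\P)$ meets the polyhedron $Q=\{z:z(S_j)\ge j\text{ for all }j\}$. Given a relation $\sum_kc_k\mathbf 1_{B(\P_k)}=0$, multiply it by $\mathbf 1_Q$ and take Euler characteristics. The result is $\sum_kc_k\nu_{S_\bullet}(\P_k)=0$.

\smallskip
\emph{The map is injective.}
Fix $z\in\RR^E_{\ge0}$ with $z(E)=r$. It suffices to write $\P\mapsto\mathbf 1_{B(\P)}(z)$ as a linear combination of the functions $\nu_{S_\bullet}$. We claim that
\begin{equation}\label{eq:chains}
\mathbf 1_{B(\P)}(z)=\sum_{\cC}\ \prod_{S\in\cC}\Big(\delta\big(\rk_\P(S)\ge z(S)\big)-1\Big),
\end{equation}
where $\cC$ runs over the chains of subsets of $E$. The right side is the sum of $(-1)^{|\cC|}$ over the chains in $\mathcal N=\{S:\rk_\P(S)<z(S)\}$. If $z\in B(\P)$, then $\mathcal N$ is empty and the sum is $1$. Otherwise, let $M$ minimize $\rk_\P(S)-z(S)$. Then $M\in\mathcal N$, and by submodularity $S\cup M\in\mathcal N$ for all $S\in\mathcal N$. Given a chain in $\mathcal N$, let $S$ be its largest member not containing $M$, or $\emptyset$ if there is none. Adding or removing $S\cup M$ is a sign-reversing involution, so the sum is $0$. This proves \eqref{eq:chains}.

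Expanding \eqref{eq:chains} gives a linear combination of the functions $\prod_{S\in\cC}\delta(\rk_\P(S)\ge z(S))$. Such a function equals $\nu_{S_\bullet}$, where $S_j$ is the smallest member of $\cC\cup\{E\}$ with $z(S_j)>j-1$. Indeed, $\rk_\P(S_j)\ge z(S_j)$ forces $\rk_\P(S_j)\ge j$. Conversely, each $S\in\cC$ with $z(S)>0$ contains $S_j$ for $j=\lceil z(S)\rceil$.

\smallskip
\emph{The map is surjective.}
The group $A_r(X_\ba)$ is spanned by the monomials $\mu=h_{T_1}\cdots h_{T_{n-r}}$. Given one, put
\[
\rho(S)=\min_{K\subseteq[n-r]}\big(\ba(S\cup T_K)-|K|\big).
\]
Theorem~\ref{thm:HR} for the boolean polymatroid gives
\[
\deg_{X_\ba}(\mu\, h_{S_1}\cdots h_{S_r})=\delta\big(\rho(S_J)\ge|J|\text{ for all }J\subseteq[r]\big).
\]
If $\rho(\emptyset)<0$, these numbers all vanish, so $\mu=0$. Otherwise $\rho(\emptyset)=0$. The function $\rho$ is nondecreasing, with $\rho(i)\le a_i$ and $\rho(E)=r$. It is submodular: if $K$ and $L$ attain the minima for $S$ and $U$, use $K\cup L$ for $S\cup U$ and $K\cap L$ for $S\cap U$. So $\rho$ is the rank function of a polymatroid $\P$ of rank $r$ and cage $\ba$. By Theorem~\ref{thm:HR}, the classes $\mu$ and $[\Sigma_\P]$ have the same pairing with every monomial $h_{S_1}\cdots h_{S_r}$. Hence $\mu=[\Sigma_\P]$.
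\end{proof}

\begin{thebibliography}{CHLSW}

\bibitem[AHK]{AHK} K.~Adiprasito, J.~Huh, and E.~Katz, \emph{Hodge theory for combinatorial geometries}, Ann. of Math. \textbf{188} (2018), 381--452.

\bibitem[BES]{BES} S.~Backman, C.~Eur, and C.~Simpson, \emph{Simplicial generation of Chow rings of matroids}, J. Eur. Math. Soc. \textbf{26} (2024), 4491--4535.

\bibitem[Bar]{Bar} A.~Barvinok, \emph{A course in convexity}, Graduate Studies in Mathematics 54, American Mathematical Society, 2002.

\bibitem[BD]{BD} C.~Buchanan and R.~Danner, \emph{Tropical geometry of Rado matroids}, arXiv:2402.04186.

\bibitem[CR]{CR} Y.~Cid-Ruiz, \emph{When are tropical multidegrees positive?}, arXiv:2608.25987.

\bibitem[CHLSW]{CHLSW} C.~Crowley, J.~Huh, M.~Larson, C.~Simpson, and B.~Wang, \emph{The Bergman fan of a polymatroid}, arXiv:2207.08764.

\bibitem[DR]{DR} J.~Dastidar and D.~Ross, \emph{Matroid psi classes}, arXiv:2102.08425.

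\bibitem[DF]{DF} H.~Derksen and A.~Fink, \emph{Valuative invariants for polymatroids}, Adv. Math. \textbf{225} (2010), 1840--1892.

\bibitem[Edm]{Edm} J.~Edmonds, \emph{Submodular functions, matroids, and certain polyhedra}, in Combinatorial Structures and their Applications, Gordon and Breach, 1970, 69--87.

\bibitem[EHL]{EHL} C.~Eur, J.~Huh, and M.~Larson, \emph{Stellahedral geometry of matroids}, arXiv:2207.10605.

\bibitem[EL]{EL} C.~Eur and M.~Larson, \emph{Intersection theory of polymatroids}, arXiv:2301.00831.

\bibitem[Ful]{Ful} W.~Fulton, \emph{Introduction to toric varieties}, Annals of Mathematics Studies 131, Princeton University Press, 1993.

\bibitem[Lar]{Lar} M.~Larson, \emph{Straightening laws for Chow rings of matroids}, arXiv:2402.03444.

\bibitem[PP]{PP} R.~Pagaria and G.~M.~Pezzoli, \emph{Hodge theory for polymatroids}, arXiv:2105.04214.

\bibitem[Pos]{Pos} A.~Postnikov, \emph{Permutohedra, associahedra, and beyond}, Int. Math. Res. Not. (2009), no.~6, 1026--1106.

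\end{thebibliography}

\end{document}
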